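\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\def\cbar{\widehat{\mathbb C}}
\def\AAA{{\mathcal A}}
\def\JJJ{{\mathcal J}}
\def\KKK{{\mathcal K}}
\def\III{{\mathcal I}}
\def\g{\gamma}
\def\G{\Gamma}
\def\be{\beta}
\def\ka{\kappa}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\sm{\setminus}
\def\wh{\widehat}

\begin{document}
\title{Height functions and wandering \\ Jordan curves of rational maps
\footnote{2020 Mathematics Subject Classification: 37F10, 37F20}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cui, Peng and Tan proved that a Cantor multicurve of a post-critically finite rational map is realized by a unique exact annular system, and that the resulting Jordan curves split the sphere into points and pullbacks of finitely many small filled Julia sets. We give a short proof of both results. We pull back real-valued functions by an averaging operator, which contracts for purely combinatorial reasons. The invariant annuli are the sets on which the limit functions lie strictly between $0$ and $1$, and the Jordan curves are level sets.
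\end{abstract}

\section{Introduction}

A system of curves that is invariant up to homotopy cuts a post-critically finite rational map into simpler pieces. In general the cut is only combinatorial: the two halves of a mating, for instance, cannot be pulled apart inside the sphere. Cui, Peng and Tan \cite{CPT} found a condition under which it can be made in the dynamical plane. If pulling back produces more and more parallel copies of every curve, then the curves thicken to exactly invariant annuli. These annuli carry wandering Jordan curves and separate renormalizations from one another.

Their construction passes through a topological model. The map is deformed until it has invariant annuli, and these are carried back by the semi-conjugacy of Rees and Shishikura \cite{Re,Shi}. The main work is to show that no fiber of the semi-conjugacy crosses an annulus, and that the images are again annuli. Their decomposition theorem then uses a puzzle, a straightening theorem for rational-like maps and a theorem on local connectivity. Cui, Yang and Yang \cite{CYY} later treated multicurves in which only some curves replicate, again using the Rees--Shishikura theorem. Dudko, Hlushchanka and Schleicher \cite{DHS} constructed related quotients within their theory of expanding maps.

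In \cite{CPT} the annuli come first, and a piecewise linear interval map is derived from them. We reverse this order. To each curve we attach a function that rises from $0$ to $1$ across it. We lift these functions by the map and average over the parallel lifts. Distinct lifts vary on disjoint annuli, so averaging $\ka$ of them divides errors by $\ka$. Thus the Cantor condition makes the procedure converge. The limit is a semi-conjugacy to the interval map, and the annuli are preimages of intervals. None of the tools listed in the previous paragraph is needed.

Obtaining a semi-conjugacy by contraction in a space of functions is an idea of Shub and Franks \cite{Shu,Fr}; see \cite{IPRX} for the angular coordinate of an annulus map. What we add is the averaging operator for the transverse coordinate, which works although no invariant annulus is given in advance. The argument for Jordan curves in \S3.3 is a shortened form of that in \cite[\S3]{CPT}, which goes back to Pilgrim and Tan \cite{PT}. The renormalization domains in \S4.2 are essentially those of \cite[\S5]{CPT}. Peripheral curves are also treated as replicating curves in \cite{CYY}.

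\vskip 0.24cm
{\bf Statements}. The terminology is that of \cite{CPT}. Throughout, $f$ is a post-critically finite rational map of degree at least two, with post-critical set $P$ and Julia set $\JJJ_f$. Homotopies of curves are taken in $\cbar\sm P$. A Jordan curve in $\cbar\sm P$ splits $P$ into two parts. It is {\bf null-homotopic}, {\bf peripheral} or {\bf essential} according as the smaller part has $0$, $1$ or at least $2$ points. A {\bf multicurve} $\G$ is a finite non-empty family of disjoint, pairwise non-homotopic essential curves. It is {\bf stable} if every essential component of $f^{-1}(\G)$ is homotopic to a member of $\G$.

\begin{definition}
Put $\G_0=\G$, and let $\G_n$ consist of the components of $f^{-1}(\G_{n-1})$ homotopic to members of $\G$. Let $\ka_n(\g)$ count the curves of $\G_n$ homotopic to $\g$. We call $\G$ a {\bf Cantor multicurve} if $\ka_n(\g)\to\infty$ for every $\g\in\G$.
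\end{definition}

An {\bf annulus} is a domain whose complement has two components, which we call its {\bf sides}. A {\bf core curve} is a Jordan curve in the annulus separating the sides, and the homotopy class of an annulus is that of its core curves. A {\bf multi-annulus} is a union of finitely many disjoint annuli of finite modulus. It is homotopic to $\G$ if it has one component homotopic to each member of $\G$, and no others.

\begin{definition}
Let $\AAA^1\subset\AAA$ be multi-annuli, each component of $\AAA^1$ containing a core curve of a component of $\AAA$. An {\bf annular system} is a map $g:\AAA^1\to\AAA$ that sends each component onto a component by a holomorphic covering, and such that, for some $n$, the set $g^{-n}(\AAA)\cap A$ is non-empty and disconnected for all components $A$ of $\AAA$. It is {\bf exact} if, for all such $A$, both components of $\partial A$ are components of $\partial(A\cap\AAA^1)$. We write $\JJJ_g=\bigcap_n g^{-n}(\AAA)$.
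\end{definition}

\begin{theorem}\label{as}{\bf (annular system)}
Let $\G$ be a Cantor multicurve of $f$. There is exactly one multi-annulus $\AAA\subset\cbar\sm P$ homotopic to $\G$ for which $g=f|_{\AAA^1}:\AAA^1\to\AAA$ is an exact annular system; here $\AAA^1$ is the union of the components of $f^{-1}(\AAA)$ homotopic to members of $\G$. The set $\JJJ_g$ lies in $\JJJ_f$ and has uncountably many components, all of them Jordan curves. With countably many exceptions they are wandering, that is, their forward images are pairwise disjoint.
\end{theorem}

Set $\JJJ(\G)=\bigcup_n f^{-n}(\JJJ_g)$ and $\KKK(\G)=\cbar\sm\JJJ(\G)$. Both sets are completely invariant. A connected set is of {\bf complex type} if it lies neither in an annulus in $\cbar\sm P$ nor in a simply connected domain containing at most one point of $P$.

A {\bf renormalization} of $f$ is a proper map $f^p:U\to V$ between finitely connected domains $U\Subset V$, of degree at least $2$ and less than $\deg f^p$, such that its critical orbits stay in $U$ and no component of $\cbar\sm U$ contains two components of $\cbar\sm V$. Its {\bf filled Julia set} consists of the points that never leave $U$.

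\begin{theorem}\label{dec}{\bf (decomposition)}
Let $\G$ be a stable Cantor multicurve of $f$. A component of $\KKK(\G)$ with more than one point is an eventually periodic continuum, and only finitely many of these continua are periodic. Each periodic one is either the closure of a periodic Fatou domain which is a quasi-disk, or is of complex type and is the filled Julia set of a renormalization.
\end{theorem}

These are Theorems 1.1 and 1.3 of \cite{CPT}. We do not revisit the converse theorem, the dendrite coding or the folding surgery of that paper. Besides elementary plane topology and function theory, we use the following classical facts.

\begin{itemize}
\item[(I)] Consider two finite families of disjoint, pairwise non-homotopic smooth Jordan curves in $\cbar\sm P$, none null-homotopic. If they are homotopic curve by curve, then an isotopy of $\cbar$ fixing $P$ carries one to the other \cite{Ep,FM}.
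\item[(E)] For each compact $S\subset\cbar\sm P$ there are $C>0$ and $\la>1$ such that all lifts by $f^n$ of a path in $S$ of spherical length $\ell$ have length at most $C\la^{-n}\ell$. Every Fatou orbit converges to a cycle in $P$. This is the usual expansion of the orbifold metric \cite[\S19]{Mi}.
\item[(K)] A locally connected continuum that separates two points of $\cbar$ contains a Jordan curve separating them \cite[\S61, II]{Ku}.
\item[(S)] A polynomial-like map is quasiconformally conjugate, near its filled Julia set, to a polynomial of the same degree \cite{DH}. This is used only to recognize the quasi-disks in Theorem \ref{dec}.
\end{itemize}

{\bf Outline of the paper}. The averaging operator is defined and shown to contract in \S2. Theorem \ref{as} is proved in \S3, and Theorem \ref{dec} in \S4.

\section{Height functions}

With \S4 in view, we allow $\G$ to contain peripheral curves in \S2, \S3.1 and \S3.3, and we do not insist there that annuli have finite modulus. So $\G$ is a finite family of disjoint, pairwise non-homotopic curves, none null-homotopic, with $\ka_n(\g)\to\infty$ for all $\g\in\G$.

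Write $\ka=\ka_1$, and write $\g\to\be$ if $f^{-1}(\be)$ has a component homotopic to $\g$. Since homotopies lift, $\ka_{n+1}(\g)$ is the sum of $\ka_n(f(\delta))$ over the $\ka(\g)$ curves $\delta\in\G_1$ homotopic to $\g$. In particular $\ka(\g)\ge1$. Fix $q$ with $\ka_q\ge2$ on $\G$. A chain $\g_0\to\cdots\to\g_{q-1}$ on which $\ka=1$ would give $\ka_q(\g_0)=1$. Hence, for every chain $\g_0\to\cdots\to\g_{n-1}$,
\begin{equation}\label{chain}
\frac1{\ka(\g_0)\cdots\ka(\g_{n-1})}\le\ve_n:=2^{-\lfloor n/q\rfloor}.
\end{equation}

\subsection{Spans and averages}

Label the two complementary disks of each $\g\in\G$ by $0$ and $1$. Every annulus homotopic to $\g$ then has a $0$-side and a $1$-side, according to the points of $P$ they contain. Disjoint annuli $R_1,\dots,R_k$ homotopic to $\g$ will always be numbered so that $R_j$ lies in the $0$-side of $R_{j+1}$. Their {\bf span} is the annulus whose sides are the $0$-side of $R_1$ and the $1$-side of $R_k$. It is homotopic to $\g$ and contains all the $R_j$.

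Exactness can be expressed by spans. Suppose that $R_1,\dots,R_k$ lie in an annulus $A$ homotopic to $\g$, and let $E\subset F$ be the $0$-sides of $A$ and $R_1$. The connected set $\partial F$ is cut off from the rest of $\partial(\bigcup R_j)$ by a core curve of $R_1$. So $\partial E$ is a component of $\partial(\bigcup R_j)$ if and only if $\partial E=\partial F$. As $\cbar\sm E$ is connected, this means $E=F$. The $1$-sides behave in the same way. Thus \emph{an annular system homotopic to $\G$ is exact if and only if each component of $\AAA$ is the span of the components of $\AAA^1$ inside it.}

\begin{definition}
A {\bf height function} for $\g$ is a continuous map $w:\cbar\to[0,1]$ such that, whenever $0\le a<b\le1$, the set $\{a<w<b\}$ is an annulus in $\cbar\sm P$ homotopic to $\g$, with $0$-side $\{w\le a\}$ and $1$-side $\{w\ge b\}$. We put $A(w)=\{0<w<1\}$. A {\bf height system} is a family $v=(v_\g)_{\g\in\G}$ of height functions whose annuli $A(v_\g)$ are disjoint.
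\end{definition}

Every annulus homotopic to $\g$ is of the form $A(w)$: identify it with $S^1\times(0,1)$, take the second coordinate, and extend by $0$ and $1$ to the sides.

\begin{lemma}\label{mean}
Let $w_1,\dots,w_k$ be height functions for $\g$ with disjoint annuli. Their mean $w$ is a height function, $A(w)$ is the span of the $A(w_j)$, and $w=(j-1+w_j)/k$ on $A(w_j)$.
\end{lemma}

\begin{proof}
On $A(w_j)$ we have $w_i=1$ for $i<j$ and $w_i=0$ for $i>j$, which gives the formula. Also $w\le(j-1)/k$ on the $0$-side of $A(w_j)$, and $w\ge j/k$ on its $1$-side. So for $0\le a<b\le1$ we have $\{w\le a\}=\{w_i\le a'\}$ and $\{w\ge b\}=\{w_j\ge b'\}$ for suitable $i$, $j$, $a'<1$ and $b'>0$. These are disjoint, connected, non-separating compact sets that cover $P$. Their complement is therefore an annulus in $\cbar\sm P$. It contains $\{a'<w_i<a''\}$ for $a''$ close to $a'$, so it is homotopic to $\g$.
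\end{proof}

\subsection{The pullback operator}

Let $v$ be a height system. The set $f^{-1}(\bigcup_\be A(v_\be))$ has $\ka(\g)$ components homotopic to $\g$; call them $R_{\g,1},\dots,R_{\g,\ka(\g)}$. Each $R_{\g,j}$ is a finite cover of some $A(v_\be)$, with $\g\to\be$. On $R_{\g,j}$ define $v_{\g,j}$ to be $v_\be\circ f$ or $1-v_\be\circ f$, whichever tends to $0$ at the $0$-side, and extend it by $0$ and $1$ to the sides. An essential subannulus lifts to an essential subannulus, so $v_{\g,j}$ is a height function. Set
$$
(Lv)_\g=\frac1{\ka(\g)}\sum_{j=1}^{\ka(\g)}v_{\g,j}.
$$

By Lemma \ref{mean} this is a height function, whose annulus is the span of the $R_{\g,j}$. These spans are disjoint. Indeed, a connected set that avoids all the $R_{\g,j}$ lies inside their span or misses it, and the span contains no annulus homotopic to another member of $\G$. So the span for $\g$ misses every $R_{\be,i}$ with $\be\ne\g$, and then, for the same reason, it misses the span for $\be$. Thus $Lv$ is a height system.

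Let $\III$ be the disjoint union of copies $I_\g$ of $(0,1)$, one for each $\g\in\G$. Let $I_{\g,j}\subset I_\g$ be the open interval from $(j-1)/\ka(\g)$ to $j/\ka(\g)$, and let $\III^1$ be the union of these intervals. Define $\sigma:\III^1\to\III$ by mapping $I_{\g,j}$ affinely onto $I_\be$, preserving orientation if $v_{\g,j}=v_\be\circ f$ and reversing it otherwise. By Lemma \ref{mean},
\begin{equation}\label{semi}
(Lv)_\g(z)\in I_{\g,j}\quad\Longrightarrow\quad v_\be(f(z))=\sigma\big((Lv)_\g(z)\big).
\end{equation}

\begin{proposition}\label{contract}
The map $\sigma$ does not depend on $v$. For any height systems $v$ and $v'$ there is $N$ such that $\|L^nv-L^nv'\|\le N\ve_n$ for all $n$, in the supremum norm.
\end{proposition}

\begin{proof}
Suppose first that $A(v'_\g)\subset A(v_\g)$ for all $\g$. Each $R_{\g,j}$ then contains exactly one component of $f^{-1}(\bigcup A(v'_\be))$, namely $R'_{\g,j}$. So $v$ and $v'$ define the same $\sigma$, and the annuli of $Lv'$ again lie in those of $Lv$. The difference $v_{\g,j}-v'_{\g,j}$ equals $\pm(v_\be-v'_\be)\circ f$ on $R_{\g,j}$ and vanishes elsewhere. As the $R_{\g,j}$ are disjoint,
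$$
\|(Lv)_\g-(Lv')_\g\|\le\frac1{\ka(\g)}\max_{\g\to\be}\|v_\be-v'_\be\|.
$$
Iterating and using (\ref{chain}), we get the estimate with $N=1$.

In general, choose unions $c$ and $c'$ of smooth core curves of the annuli of $v$ and $v'$. By (I) there is an isotopy $\phi_t$ fixing $P$, with $\phi_0=\mathrm{id}$ and $\phi_1(c)=c'$. Put $v^t=v\circ\phi_t^{-1}$. If $|s-t|$ is small enough, uniformly in $t$, then the annuli of $v^s$ and of $v^t$ both contain $\phi_t(c)$. So both contain the annuli of a third height system, chosen thin around $\phi_t(c)$. The same holds for $v^1$ and $v'$. Hence $v$ and $v'$ are joined by finitely many steps of the first kind.
\end{proof}

\section{From multicurves to annular systems}

\subsection{Existence}

\begin{proposition}\label{limit}
There is a height system $u$ such that $L^nv\to u$ uniformly for every height system $v$. Put $A_\g=A(u_\g)$ and $\AAA=\bigcup A_\g$, and define $\Theta:\AAA\to\III$ by $\Theta=u_\g:A_\g\to I_\g$. Then the components of $\AAA^1$ are the annuli $\Theta^{-1}(I_{\g,j})$, and $\Theta\circ f=\sigma\circ\Theta$ on $\AAA^1$.
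\end{proposition}

\begin{proof}
Write $v^n=L^nv$. Proposition \ref{contract}, applied to $v$ and $Lv$, shows that
$$
e_n=\sum_{k\ge n}\|v^{k+1}-v^k\|
$$
is finite and tends to $0$. So $v^n$ converges to some $u$, and the same proposition shows that $u$ does not depend on $v$.

Let $0\le a<b\le1$. For large $n$ the annuli $\{a+e_n<v^n_\g<b-e_n\}$ increase with $n$, and their union is $\{a<u_\g<b\}$. Their sides decrease to $\{u_\g\le a\}$ and $\{u_\g\ge b\}$, which are therefore connected. So $u_\g$ is a height function. A point of $A_\g$ lies in $A(v^n_\g)$ for all large $n$, so the $A_\g$ are disjoint.

Let $R=\Theta^{-1}(I_{\g,j})$ and $\sigma(I_{\g,j})=I_\be$. If $z\in R$, then (\ref{semi}) applies to $v^n$ for all large $n$. In the limit, $u_\be(f(z))=\sigma(u_\g(z))$. Thus $f(R)\subset A_\be$, and by continuity $u_\be\circ f\in\{0,1\}$ on $\partial R$. So $R$ is a component of $f^{-1}(A_\be)$. We have found $\ka(\g)$ components of $f^{-1}(\AAA)$ homotopic to $\g$, and there are no more.
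\end{proof}

Let $g=f|_{\AAA^1}$. Then $g^{-n}(\AAA)=\Theta^{-1}(\sigma^{-n}(\III))$. The set $\sigma^{-n}(\III)\cap I_\g$ consists of $\ka_n(\g)$ open intervals, each of length at most $\ve_n$. Their preimages under $\Theta$ are the components of $g^{-n}(\AAA)\cap A_\g$, so this set is disconnected for $n=q$. Clearly $A_\g$ is the span of the annuli $\Theta^{-1}(I_{\g,j})$. If $\g$ is essential, then each side of these annuli contains two points of $P$, so the moduli are finite. Hence $g$ is an exact annular system when $\G$ is a Cantor multicurve.

\subsection{Uniqueness}

\begin{proposition}\label{unique}
If a multi-annulus $\AAA'=\bigcup A'_\g$ homotopic to the Cantor multicurve $\G$ also gives an exact annular system, then $\AAA'=\AAA$.
\end{proposition}

\begin{proof}
Let $v_\g$ be the height function with $A(v_\g)=A'_\g$ that is harmonic on $A'_\g$. By exactness, every $L^nv$ has the same annuli $A'_\g$. Therefore $u_\g=v_\g$ outside $A'_\g$, and $A_\g\subset A'_\g$. Put $Z=\AAA'\sm\AAA$, and $d=|u_\g-v_\g|$ on $Z\cap A'_\g$. Then $0<d<1$ on $Z$.

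Let $z\in Z\cap A'_\g$. Suppose that $u_\g(z)=0$; the case $u_\g(z)=1$ is symmetric. Let $R\subset R'$ be the first annuli $R_{\g,1}$ of the systems $u$ and $v$. The point $z$ lies in the $0$-side of $R$. It does not lie in the $0$-side of $R'$, which is that of $A'_\g$. So $z\in R'\sm R$, and it follows that
$$
f(z)\in Z,\qquad d(z)=v_\g(z),\qquad d(f(z))=v_{\g,1}(z).
$$
Both $v_\g$ and $v_{\g,1}$ are harmonic on $R'$ and vanish on its $0$-side, and $v_{\g,1}=1$ on its $1$-side. By the maximum principle, $v_\g\le\theta\,v_{\g,1}$ on $R'$, where $\theta=\sup_{R'}v_\g\le1$. If $\ka(\g)\ge2$, then $\theta<1$, because a core curve of the second annulus separates $R'$ from $\{v_\g=1\}$.

This last case occurs at least once in any $q$ consecutive steps. So there is $\theta_0<1$ with $d\le\theta_0\,d\circ f^q$ on $Z$. Iterating, we get $d\le\theta_0^n$ for all $n$. Hence $Z$ is empty.
\end{proof}

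\subsection{Jordan curves}

Let $\JJJ_\sigma=\bigcap_n\sigma^{-n}(\III)$, so that $\JJJ_g=\Theta^{-1}(\JJJ_\sigma)$. The complement of $\JJJ_\sigma$ is dense in $\III$, since $\ve_n\to0$. The branches of $\sigma$ have integer coefficients, and those of $\sigma^q$ have slopes of absolute value at least $2$. So $\JJJ_\sigma$ contains all irrational points, and none of them is eventually periodic.

Let $\eta=1/(2\max\ka)$, and let $Q\subset\AAA$ be the compact set where $\eta\le\Theta\le1-\eta$. If $x\in I_\g$ is at distance less than $\eta$ from $\{0,1\}$, then $\sigma(x)$ is defined, and its distance from $\{0,1\}$ is $\ka(\g)$ times that of $x$. By (\ref{chain}),
\begin{equation}\label{return}
\text{every }z\in\AAA\text{ has an iterate }g^k(z)\in Q,\quad k\ge0.
\end{equation}
Orbits in $\JJJ_g$ thus visit $Q$ infinitely often. Since $Q\cap P=\emptyset$, (E) gives $\JJJ_g\subset\JJJ_f$.

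Choose a smooth core curve $c_\g$ in each $A_\g$, and put $c=\bigcup c_\g$. For each component $R\subset A_\g$ of $\AAA^1$, the set $R\cap g^{-1}(c)$ is a core curve of $A_\g$. Choose a smooth homotopy $H_R:c_\g\times[0,1]\to A_\g$ from the inclusion to a map into this curve. Take a smoothly bounded, compact, connected set $S_\g\subset A_\g$ whose interior contains $Q\cap A_\g$, $g^{-1}(c)\cap A_\g$ and the images of these homotopies, together with points where $u_\g<\eta$ and points where $u_\g>1-\eta$. Put $S=\bigcup S_\g$.

Call a path {\bf short} if it lies in $S$ and has length at most $\ell$. We fix $\ell$ so large that the tracks $H_R(z,\cdot)$ are short and any two points of the same $S_\g$ are joined by a short path. By (E), after changing $C$,
\begin{equation}\label{short}
\text{every lift by $f^n$ of a short path has length at most }C\la^{-n}.
\end{equation}

\begin{proposition}\label{jordan}
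For every $x\in\JJJ_\sigma$, the fiber $K=\Theta^{-1}(x)$ is a Jordan curve.
\end{proposition}

\begin{proof}
Let $x\in I_\g$, and let $A^n$ be the component of $g^{-n}(\AAA)$ containing $K$. Then $g^n$ is a covering from $A^n$ onto a component of $\AAA$. The sets $E^-=\{u_\g<x\}$ and $E^+=\{u_\g>x\}$ are connected, being increasing unions of sides of annuli.

We claim that $K\subset\overline{E^-}\cap\overline{E^+}$. Let $z\in K$, and take $n$ with $g^n(z)\in Q$. Join $g^n(z)$ by short paths to a point where $\Theta<\eta$ and to a point where $\Theta>1-\eta$. Lift both paths to $A^n$, starting at $z$. Since $\sigma^n$ is monotone on $\Theta(A^n)$, one lift ends in $E^-$ and the other in $E^+$. As $n$ can be arbitrarily large, the claim follows from (\ref{short}).

Next we construct loops $h_n:S^1\to A^n$ with $g^n(h_n(S^1))\subset c$. Let $h_0$ parametrize $c_\g$. Given $h_n$, put $R=g^n(A^{n+1})$. Lift the homotopy $H_R(g^n(h_n(s)),t)$ to $A^n$, starting from $h_n$, and let $h_{n+1}$ be its final loop. Its image under $g^n$ lies in $R\cap g^{-1}(c)$, as required. By (\ref{short}), $h_{n+1}$ is within $C\la^{-n}$ of $h_n$. So the $h_n$ converge uniformly to a loop $h$. This loop lies in $K$, because $|u_\g\circ h_n-x|\le\ve_n$.

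The loop $h$ is homotopic to $h_0$ in $A_\g$, so it separates the sides of $A_\g$. Its image is a locally connected continuum. By (K) it contains a Jordan curve $J$ separating a point of $E^-$ from a point of $E^+$. Since $E^-$ and $E^+$ are connected and miss $J$, they lie in different components of $\cbar\sm J$. Hence
$$
K\subset\overline{E^-}\cap\overline{E^+}\subset J\subset K.\qedhere
$$
\end{proof}

\noindent{\it Proof of Theorem \ref{as}}. Existence and uniqueness were proved in \S3.1 and \S3.2, and we have seen that $\JJJ_g\subset\JJJ_f$. Since $\JJJ_\sigma$ is totally disconnected, the components of $\JJJ_g$ are the Jordan curves $\Theta^{-1}(x)$, $x\in\JJJ_\sigma$. The map $f$ sends $\Theta^{-1}(x)$ onto $\Theta^{-1}(\sigma(x))$, so the curve is wandering whenever $x$ is irrational. \qed

\section{Decompositions and renormalizations}

Let $\G$ now be a stable Cantor multicurve.

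\subsection{Adding peripheral curves}

For each peripheral homotopy class that occurs in some $f^{-n}(\G)$, add to $\G$ a small circle around the corresponding point of $P$, with the small disk labelled $0$. Call the new family $\G^*$. Preimages of null-homotopic curves are null-homotopic, and preimages of peripheral curves are not essential. So every curve in $f^{-n}(\G^*)$ is null-homotopic or homotopic to a member of $\G^*$. If $\alpha\in\G^*$ is homotopic to a curve in $f^{-k}(\g)$ with $\g\in\G$, then $\ka_{n+k}(\alpha)\ge\ka_n(\g)\to\infty$.

Therefore \S2, \S3.1 and \S3.3 apply to $\G^*$, and give a system $g^*$. For $\g\in\G$ the formula for $(Lv)_\g$ involves only members of $\G$, so the annuli $A_\g$ are the same as before.

\begin{lemma}\label{star}
We have $\JJJ_g\subset\JJJ_{g^*}\subset\JJJ(\G)$.
\end{lemma}

\begin{proof}
The first inclusion is clear. An orbit in $\JJJ_{g^*}$ that enters an essential annulus stays in essential annuli, and so lies in $\JJJ_g$ from then on. We must exclude orbits that meet only peripheral annuli.

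Suppose that $R=\Theta^{-1}(I_{\alpha,j})$ covers a peripheral annulus $A_\be$. The union of $A_\be$ and its $0$-side is a disk containing one point of $P$ and no other annulus of the system. The component of its preimage containing $R$ is a disk with at most one point of $P$, so it is the union of $R$ and its $0$-side. This side contains no other annulus of the preimage. Hence $j=1$, and $\sigma(x)=\ka(\alpha)x$ on $I_{\alpha,1}$. By (\ref{chain}), this cannot happen at every step of an orbit.
\end{proof}

So $\G^*$ defines the same sets $\JJJ(\G)$ and $\KKK(\G)$, and we drop the star. The gain is that
\begin{equation}\label{null}
\text{every component of $f^{-1}(\AAA)$ is null-homotopic or is a component of $\AAA^1$.}
\end{equation}

\begin{lemma}\label{thin}
There is $C'$ such that every component $W$ of $f^{-n}(\AAA)$ lies within distance $C'\la^{-n}$ of its core curve $W\cap f^{-n}(c)$.
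\end{lemma}

\begin{proof}
Let $z\in W$. By (\ref{return}), $g^k(f^n(z))\in S$ for some $k\ge0$. Join this point to $c$ by a short path, and lift the path by $g^k\circ f^n$, starting at $z$. The lift has length at most $C\la^{-n-k}$, and ends at a point $z'\in W$ with $g^k(f^n(z'))\in c$. If $k\ge1$, then $g^{k-1}(f^n(z'))\in g^{-1}(c)\subset S$, so we can repeat the step with $z'$ and $k-1$. We reach $f^{-n}(c)$ after a total length of at most $C\la^{-n}/(1-\la^{-1})$.
\end{proof}

\subsection{Renormalizations}

For a null-homotopic annulus $W$, let $\wh W$ be the open disk formed by $W$ and the side of $W$ that misses $P$. Let $\Omega$ be the union of the disks $\wh W$ over the null-homotopic components $W$ of $f^{-1}(\AAA)$. Exactness gives $\partial\AAA\subset\partial\AAA^1$, and hence $f(\partial\AAA)\subset\partial\AAA$.

\begin{lemma}\label{piece}
For each component $B$ of $\cbar\sm\AAA$, the set $B^1=B\sm\Omega$ is a component of $\cbar\sm f^{-1}(\AAA)$, and it contains $\partial B\cup(B\cap P)$.
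\end{lemma}

\begin{proof}
We first check that $\wh W$ misses $\partial A_\g$. The annulus $W$ itself does, since $f(\partial\AAA)$ misses $\AAA$. If $W\subset A_\g$, then each side of $A_\g$ is connected, misses $W$ and meets $P$, so it misses $\wh W$. Otherwise $A_\g$ lies in a side of $W$. As $A_\g$ is not null-homotopic, this side is the closed set $\cbar\sm\wh W$. Thus $\Omega$ misses $\partial\AAA\cup P$.

The components of the complement of finitely many disjoint annuli are the non-empty sets obtained by intersecting one side of each annulus. By exactness and (\ref{null}), $B\sm\Omega$ is such an intersection for $f^{-1}(\AAA)$.
\end{proof}

It follows that $f$ maps $B^1$ onto a component $\tau(B)$ of $\cbar\sm\AAA$, and that $f(\partial B)\subset\partial\tau(B)$. We now replace $f$, $g$ and $\sigma$ by their $m$-th iterates, keeping $\AAA$ and $u$, and redefine $\Omega$ accordingly. This changes neither $P$, nor $\KKK(\G)$, nor the assertion of Theorem \ref{dec}. Property (\ref{null}) and Lemmas \ref{thin} and \ref{piece} remain valid, and $\tau$ becomes $\tau^m$. With a suitable $m$, we may thus assume that $\tau\circ\tau=\tau$ and $|\sigma'|\ge2$.

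\begin{proposition}\label{renorm}
Suppose that $\tau(B)=B$. Then
$$
X_B=\{z:\ f^n(z)\in B^1\text{ for all }n\ge0\}
$$
is a compact component of $\KKK(\G)$, and $f(X_B)=X_B$. It is a point, or the closure of a fixed Fatou domain which is a quasi-disk, or the filled Julia set of a renormalization. In the last case it is of complex type.
\end{proposition}

\begin{proof}
Fix an irrational $r\in(0,1/2)$. Let $V$ be the union of $B$ and the collars
$$
\{z\in A_\g:\ |u_\g(z)-u_\g(B)|<r\}
$$
in the annuli $A_\g$ adjacent to $B$; here $u_\g(B)$ is $0$ or $1$. By Proposition \ref{jordan}, $V$ is a domain bounded by finitely many disjoint Jordan curves in $\JJJ_g$.

Let $U$ be the component of $f^{-1}(V)$ containing $B^1$. It consists of $B^1$ and one lifted collar in each component of $f^{-1}(\AAA)$ adjacent to $B^1$. The lifted collars in $\AAA^1$ lie in those of $V$ and have width at most $r/2$, measured by $\Theta$. The others lie in the maximal disks $\wh W\subset B$. So $U\Subset V$, and $V\sm U$ consists of one annulus along each boundary curve of $V$ and finitely many closed disks in $\Omega$. In particular $V\sm U$ misses $P$, and no component of $\cbar\sm U$ contains two components of $\cbar\sm V$. The map $f:U\to V$ is proper. Its critical values lie in $V\cap P=B\cap P$, which is a forward invariant subset of $U$.

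Put $U_n=(f|_U)^{-n}(V)$, so that $U_{n+1}\Subset U_n$. The map $f^n:U_n\to V$ is unbranched over $V\sm U$. So $U_n\sm U_{n+1}$ again consists of disjoint closed disks and annuli along the boundary curves, and by induction every $U_n$ is connected. Hence $\bigcap U_n$ is compact and connected, and $f$ maps it onto itself.

A point of $U\sm B^1$ is mapped into a collar of $V$. In the collars, $|u_\g-u_\g(B)|$ at least doubles at each step, until the orbit leaves $U$. Therefore $\bigcap U_n=X_B$. Orbits in $X_B$ never meet $\AAA$, so $X_B\subset\KKK(\G)$. Since $\partial U_n\subset\JJJ(\G)$ for all $n$, the set $X_B$ is a whole component of $\KKK(\G)$. If $f|_U$ has degree one, then $X_B$ is a point, by the Schwarz lemma.

{\it Case 1. $B$ is the $0$-side of a peripheral annulus.} Then $V$ is a disk containing a single point $p$ of $P$. So $U$ is a disk, and $p$ is the only preimage of $p$ in $U$. If the degree $D$ of $f|_U$ is at least two, then by (S) this map is quasiconformally conjugate to $z^D$ near $X_B$. Thus $X_B$ is a closed quasi-disk. Its interior is attracted to $p$, and repelling periodic points are dense in its boundary. So the interior is a Fatou domain.

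{\it Case 2. All other $B$.} For $X\subset\cbar$, let $\nu(X)$ be the number of points of $P$ in $X$ plus the number of components of $\cbar\sm X$ that meet $P$. The curves of $\G$ are pairwise non-homotopic and none is null-homotopic, so $\nu(B)\ge3$. The forward invariant set $\partial B\cup(B\cap P)$ lies in $X_B\subset B$, so $\nu(X_B)\ge3$ as well. On the other hand, $\nu\le2$ for any subset of an annulus in $\cbar\sm P$, or of a simply connected domain with at most one point of $P$. Hence $X_B$ is of complex type.

In particular $X_B$ is not a point, so $\deg f|_U\ge2$. If $\deg f|_U=\deg f$, then the continuum $X_B$ would be completely invariant and would contain $\JJJ_f$. This is impossible, since it misses $\JJJ_g$. So $f:U\to V$ is a renormalization with filled Julia set $X_B$.
\end{proof}

\subsection{The remaining components}

\noindent{\it Proof of Theorem \ref{dec}}. Let $z\in\KKK(\G)$, and let $K$ be the component of $\KKK(\G)$ containing $z$.

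{\it Case 1. The orbit of $z$ visits $\Omega$ infinitely often.} There is a null-homotopic component $W$ of $f^{-1}(\AAA)$ such that $f^n(z)\in\wh W$ for infinitely many $n$. For such $n$, the component of $f^{-n}(\wh W)$ containing $z$ is mapped homeomorphically onto $\wh W$. It has the form $\wh W_n$, where $W_n$ is a component of $f^{-n-1}(\AAA)$.

The core curve $W_n\cap f^{-n-1}(c)$ is a homeomorphic lift of the fixed curve $W\cap f^{-1}(c)$. By (E) its length tends to $0$, so $\operatorname{diam}W_n\to0$ by Lemma \ref{thin}. The complement of a small round disk containing $W_n$ is connected and meets $P$, so it misses $\wh W_n$. Hence $\operatorname{diam}\wh W_n\to0$.

The curves $\Theta^{-1}(x)$ with $x$ irrational lift to Jordan curves in $W_n\cap\JJJ(\G)$, and these bound disks that exhaust $\wh W_n$. One of the disks contains $z$, and therefore contains $K$. It follows that $K=\{z\}$.

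{\it Case 2. The orbit of $z$ eventually avoids $\Omega$.} By (\ref{null}), for large $n$ the condition $f^{n+1}(z)\in\AAA$ implies $f^n(z)\in\AAA^1$. Since $z\notin\JJJ(\G)$, the orbit therefore leaves $\AAA$ for good. From then on it lies in the sets $B^1$ and follows $\tau$. As $\tau\circ\tau=\tau$, we have $f^n(z)\in X_B$ for some $n$ and some $B$ with $\tau(B)=B$. Now $\KKK(\G)$ is completely invariant and $X_B$ is one of its components. So $K$ is a component of $f^{-n}(X_B)$. In particular $K$ is compact and $f^n(K)=X_B$.

Thus every component with more than one point is a continuum that is eventually mapped onto one of the finitely many sets $X_B$, and if it is periodic it is one of them. Proposition \ref{renorm} completes the proof. \qed

\end{document}
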